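\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{main}{Main Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defin}{Definition}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Short graphs, logarithmic laws and unique ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaika and Trevi\~no proved that a translation flow is uniquely ergodic if the flat systole along its Teichm\"uller geodesic obeys a logarithmic law. We give a short proof, in which their analysis of interval exchanges is replaced by the convexity of flat length and the bound $3g-3$ on the number of disjoint curves. We also give a short proof of their companion result, that Masur's logarithmic law for the distance in moduli space does not imply ergodicity.
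\end{abstract}
\maketitle

A \textbf{flat surface} $(X,\omega)$ is a closed Riemann surface of genus $g\geq 2$ together with a holomorphic 1-form, normalized to have area 1. The metric $|\omega|$ is Euclidean except for cone points at the zeros of $\omega$, and a straight segment joining two zeros is a \textbf{saddle connection}. Moving at unit speed along $\ker\Re(\omega)$ defines the \textbf{vertical flow}. The \textbf{Teichm\"uller flow} $g_t=\mathrm{diag}(e^t,e^{-t})$ replaces $\omega$ by $g_t\omega=e^t\Re(\omega)+ie^{-t}\Im(\omega)$. We regard all these forms as living on one topological surface.

A closed curve is \textbf{essential} if it is not contractible. The \textbf{systole} $\delta_t$ is the least length of an essential closed curve in the metric $|g_t\omega|$; it is attained by a closed chain of saddle connections. We write $\dist(\omega,g_t\omega)$ for the \textbf{Teichm\"uller distance in moduli space}, that is, half the logarithm of the least dilatation of a quasiconformal homeomorphism between the two underlying Riemann surfaces.

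By Masur's criterion \cite{Masur92}, a minimal vertical flow is uniquely ergodic unless $\delta_t\to0$. Cheung and Eskin \cite{CE} showed that a sufficiently slow degeneration can be allowed, and Trevi\~no obtained the following quantitative criterion.

\begin{thm}[{\cite[Theorem 4]{Trevino}}]\label{thm:UE}
If $\int_0^\infty\delta_t^2\,dt=\infty$, then the vertical flow is uniquely ergodic.
\end{thm}

See also Smith \cite[Theorem 1.2]{Smith}, who supplies a step missing from the original argument and extends the result to quadratic differentials. The typical rate of degeneration was found by Masur.

\begin{thm*}[Logarithmic laws \cite{Masur93}]
For any flat surface, almost every rotation of it satisfies
\begin{equation}\label{eqn:distlaw}
\limsup_{t\to\infty}\frac{\dist(\omega,g_t\omega)}{\log t}=\frac12
\end{equation}
and
\begin{equation}\label{eqn:syslaw}
\limsup_{t\to\infty}\frac{-\log\delta_t}{\log t}=\frac12 .
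\end{equation}
\end{thm*}

The second law is implicit in \cite{Masur93}, as is pointed out in \cite{CT}. It gives $\delta_t^2\geq t^{-1-2\epsilon}$ for every $\epsilon>0$ and all large $t$. This lower bound is integrable, so it does not verify the hypothesis of Theorem \ref{thm:UE}. Chaika and Trevi\~no \cite{CT} discovered that the integral diverges nevertheless. Our purpose is to give a short proof of their theorem, which we state with an explicit constant. Throughout the paper,
$$M=(12g)^{4g-1}\qquad\text{and}\qquad\epsilon=\frac1{4M}.$$

\begin{main}\label{thm:main}
If $\delta_t\geq t^{-\frac12-\epsilon}$ for all large $t$, then $\int_0^\infty\delta_t^2\,dt=\infty$ and the vertical flow is uniquely ergodic. In particular, the logarithmic law \eqref{eqn:syslaw} implies unique ergodicity.
\end{main}

They also showed that the law for distances behaves differently. The next result is their second main theorem, with equality in \eqref{eqn:distlaw} where they state an upper bound.

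\begin{main}\label{thm:negative}
There is a flat surface of genus $2$ which satisfies \eqref{eqn:distlaw} and whose vertical flow is minimal but not ergodic for area.
\end{main}

The outline of our proof of Main Theorem \ref{thm:main} is that of \cite{CT}, the only earlier proof we know. If the systole stayed small and nearly constant for a long time, one could assemble short curves into larger and larger configurations until they filled the surface, which is impossible for reasons of area. So the systole is often much larger than its lower bound, and Theorem \ref{thm:UE} applies. Inductions of this kind go back to Kerckhoff, Masur and Smillie \cite{KMS}.

The difficulty is to show that the configuration can always be enlarged. In \cite[\S\S1--3]{CT} this is done by shadowing systoles with vertical trajectories, studying the interval exchange induced on the boundary of a complex, building a short closed curve from its discontinuities, and applying a combination lemma from \cite{CCM}. We replace all of this with the following observation. Take $3g-2$ connected graphs which are short at well separated times, and a boundary curve of a neighborhood of each. No two of these curves are homotopic, because a curve which is short at two distant times is far shorter halfway between them. Hence two of them cross, and the union of the corresponding graphs is the larger configuration.

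Section \ref{sec:graphs} contains two elementary lemmas on graphs, \S\ref{sec:induction} carries out the induction, and \S\ref{sec:ue} deduces Main Theorem \ref{thm:main}. Apart from Theorem \ref{thm:UE}, which plays the same role in \cite{CT}, we use only textbook facts about curves on surfaces. Sections \ref{sec:covers} and \ref{sec:example} are independent of the others and prove Main Theorem \ref{thm:negative}. As in \cite{CT}, the example is one of Veech's \cite{Veech}; we bound its distance in moduli space by writing down a quasiconformal map.

\begin{rem}
Minimality of the vertical flow is a standing assumption in \cite{CT}. Our proof that the integral diverges does not use it, and never considers a vertical trajectory.
\end{rem}

\section{Graphs and their complexity}\label{sec:graphs}

Homotopies of closed curves are free, and we ignore orientations. Two closed curves \textbf{cross} if they cannot be made disjoint by homotopies. A pants decomposition of $X$ has $3g-3$ curves, so \emph{among any $3g-2$ pairwise non-homotopic essential simple closed curves, some two cross} (see \cite{FM}).

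By a \textbf{graph} we mean a nonempty \emph{connected} subset $G\subset X$ which is a finite union of points and straight segments. After subdivision it is a finite embedded graph. Its total length in the metric $|g_t\omega|$ is denoted by $|G|_t$. We call $G$ \textbf{essential} if it contains an essential closed curve. The \textbf{faces} of $G$ are the components of $X\setminus G$. Each face $F$ is the interior of a compact surface with boundary, so either $F$ is a disc or $\chi(F)\leq0$.

\begin{defin}
The \emph{complexity} of a graph $G$ is
$$\kappa(G)=\sum_F\big(1-2\chi(F)\big),$$
where the sum is over the faces which are not discs.
\end{defin}

Thus $\kappa(G)$ is a non-negative integer which measures the topology left outside $G$. It vanishes exactly when all faces are discs.

\begin{lem}\label{lem:drop}
If $G\subset G'$ are graphs, then $\kappa(G')\leq\kappa(G)\leq 4g-1$. If moreover a closed curve in $X\setminus G$ crosses a closed curve in $G'$, then $\kappa(G')<\kappa(G)$.
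\end{lem}

\begin{proof}
After subdividing, we can pass from $G$ to $G'$ by adding one edge at a time and staying connected. We show that at each step either $\kappa$ drops, or $\kappa$ is unchanged and every closed curve in the old complement can be homotoped into the new one. An edge attached at only one end gives the second alternative. An edge attached at both ends cuts a face $F$ along an arc, which raises its Euler characteristic by 1. There are three cases.
\begin{itemize}
\item The arc does not separate $F$. Then $F$ is not a disc, and its contribution drops from $1-2\chi(F)$ to $\max\{0,-1-2\chi(F)\}$.
\item It separates $F$ into two pieces, neither a disc. Together they contribute $2-2(\chi(F)+1)$, so $\kappa$ drops by 1.
\item It cuts off a disc. Then the inclusion of the other piece in $F$ is a homotopy equivalence, and the second alternative holds.
\end{itemize}
This proves the two comparisons of $\kappa(G')$ with $\kappa(G)$. Finally, $G$ contains a point, and a point has complexity $1-2(1-2g)=4g-1$.
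\end{proof}

\begin{lem}\label{lem:boundary}
Let $G$ be an essential graph with $|G|_t<\frac12$. Then $\kappa(G)>0$, and there is an essential simple closed curve $\beta\subset X\setminus G$ which is homotopic to a closed curve in $G$ of length at most $2|G|_t$ at time $t$.
\end{lem}

\begin{proof}
The boundary loops of the faces together run over each edge twice, so their total length is $2|G|_t$. If a face $F$ is a disc, then on it $\Re(g_t\omega)=dx$ for a function $x$ vanishing at a point of the boundary loop $\partial F$. By Stokes' theorem,
$$\mathrm{area}(F)=\int_{\partial F}x\,\Im(g_t\omega)\leq|\partial F|_t^2 .$$
If all faces were discs we would get $1\leq(2|G|_t)^2<1$. So some face $F$ is not a disc, and $\kappa(G)>0$.

Let $\beta\subset F$ be a simple closed curve parallel to a boundary loop of $F$. It remains to see that $\beta$ is essential. Suppose that it bounds a disc $D\subset X$. The graph $G$ is connected, essential and disjoint from $\beta$, so it lies outside $D$. Then $F$ is the union of $D$ and a collar, hence a disc, which is a contradiction.
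\end{proof}

\section{A small systole must oscillate}\label{sec:induction}

\begin{prop}\label{prop:osc}
Let $K\geq5$ and $\eta>0$ satisfy $K^M\eta<\frac12$. Then there is no closed interval $J$ of length $M\log K$ such that $\eta\leq\delta_t\leq K\eta$ for all $t\in J$.
\end{prop}

We need two standard facts about lengths along a Teichm\"uller geodesic (compare \cite{Rafi}). The first is immediate from the definition of $g_t$:
\begin{equation}\label{eqn:lip}
|G|_s\leq e^{|s-t|}|G|_t\qquad\text{and}\qquad\delta_s\leq e^{|s-t|}\delta_t .
\end{equation}
The second is a form of convexity. For an essential closed curve $\beta$, let $\ell_t(\beta)$ be the least length at time $t$ of a curve homotopic to $\beta$.

\begin{lem}\label{lem:convex}
For all $t$ and all $L\geq0$ we have $\ell_t(\beta)\leq e^{-L}\big(\ell_{t-L}(\beta)+\ell_{t+L}(\beta)\big)$.
\end{lem}

\begin{proof}
The flat metric is non-positively curved, so a closed curve is shortest in its homotopy class exactly when it is a local geodesic. This means that it is straight away from the zeros and makes angles of at least $\pi$ on both sides at each zero \cite[Theorem 8.1]{Strebel}. Linear maps preserve this condition, so one representative of $\beta$ is shortest at all times. Let $h$ and $v$ be the integrals of $|\Re(g_t\omega)|$ and $|\Im(g_t\omega)|$ along it. Then $\ell_t(\beta)\leq h+v$, while $\ell_{t+L}(\beta)\geq e^Lh$ and $\ell_{t-L}(\beta)\geq e^Lv$.
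\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
Suppose that $J$ is such an interval. Put $K_0=K$ and $K_{j+1}=K_j^{12g}$, so that $K_{4g-1}=K^M$. We prove the following by induction on $j=0,\dots,4g-1$.

\smallskip
\noindent\textbf{Claim.} \emph{If $[s,s+\log K_j]\subset J$, then there is an essential graph $G$ with}
$$|G|_s\leq K_j\eta\qquad\text{and}\qquad\kappa(G)\leq4g-1-j .$$

For $j=4g-1$ and $s$ the left endpoint of $J$, the claim gives an essential graph with $|G|_s<\frac12$ and $\kappa(G)=0$. This contradicts Lemma \ref{lem:boundary} and proves the proposition.

For $j=0$, let $G$ be the image of a shortest essential curve at time $s$. Now assume the claim for some $j<4g-1$, and let $[s,s+12g\log K_j]\subset J$. The claim applies at each of the $3g-2$ times
$$s_i=s+4i\log K_j,\qquad 0\leq i\leq3g-3,$$
and gives essential graphs $G_i$ with $|G_i|_{s_i}\leq K_j\eta<\frac12$ and $\kappa(G_i)\leq4g-1-j$. Let $\beta_i$ be the curve which Lemma \ref{lem:boundary} provides for $G_i$, so that $\ell_{s_i}(\beta_i)\leq2K_j\eta$.

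No two of the $\beta_i$ are homotopic. Indeed, if $\beta_a$ and $\beta_b$ were homotopic with $a<b$, then Lemma \ref{lem:convex} with $t=\frac12(s_a+s_b)\in J$ and $L=\frac12(s_b-s_a)\geq2\log K_j$ would give
$$\delta_t\leq\ell_t(\beta_a)\leq K_j^{-2}\cdot4K_j\eta<\eta .$$
As there are $3g-2$ curves, two of them, say $\beta_a$ and $\beta_b$, cross. They are homotopic into $G_a$ and $G_b$ respectively, so these graphs meet, and $G=G_a\cup G_b$ is an essential graph. The curve $\beta_a\subset X\setminus G_a$ crosses a closed curve in $G$, so $\kappa(G)<\kappa(G_a)$ by Lemma \ref{lem:drop}. Finally, by \eqref{eqn:lip},
$$|G|_s\leq2K_j^{12g-12}\cdot K_j\eta\leq K_{j+1}\eta .$$
This is the claim for $j+1$.
\end{proof}

\section{Unique ergodicity}\label{sec:ue}

\begin{proof}[Proof of Main Theorem \ref{thm:main}]
Let $T$ be large, and put $\eta=T^{-\frac12-\epsilon}$ and $K=T^{2\epsilon}$. Then $\delta_t\geq\eta$ on $[T/2,T]$, and
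$$K\geq5,\qquad K^M\eta=T^{-\epsilon}<\tfrac12,\qquad M\log K=\tfrac12\log T\geq1 .$$
The interval $[T/2,T]$ contains $\lfloor T/\log T\rfloor$ non-overlapping closed intervals of length $\frac12\log T$. By Proposition \ref{prop:osc}, each contains a time at which the systole exceeds $K\eta=T^{-\frac12+\epsilon}$. By \eqref{eqn:lip}, each therefore contains a unit interval on which $\delta_t\geq e^{-1}T^{-\frac12+\epsilon}$. Hence
$$\int_{T/2}^T\delta_t^2\,dt\geq\left\lfloor\frac T{\log T}\right\rfloor e^{-2}\,T^{-1+2\epsilon},$$
which tends to infinity with $T$. Unique ergodicity follows from Theorem \ref{thm:UE}.
\end{proof}

\begin{rem}
The density estimate of \cite{CT} follows as well. By \eqref{eqn:lip}, for large $T$ we have $\delta_t\geq T^{-\frac12+\frac\epsilon2}>t^{-\frac12+\frac\epsilon4}$ on a proportion at least $\epsilon$ of each of the intervals above. So $\delta_t>t^{-\frac12+\frac\epsilon4}$ on a set of positive lower density.
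\end{rem}

\section{Geometry of double covers of tori}\label{sec:covers}

Let $E=\mathbb C/\Lambda$ be a torus of area 1. Let $X\to E$ be a double cover branched over two distinct points $P$ and $Q$, and let $\omega$ be the pullback of $dz/\sqrt2$. Then $(X,\omega)$ is a flat surface of genus 2. Let $\sigma_t$ be the length of a shortest nonzero vector of $g_t\Lambda$, and put $H_t=\sigma_t^{-2}$. As for any lattice of covolume 1, we have $H_t\geq\sqrt3/2$.

\begin{prop}\label{prop:dist}
There is a constant $C$, depending on $(X,\omega)$, such that for all $t\geq1$
$$\tfrac12\log H_t-C\leq\dist(\omega,g_t\omega)\leq\tfrac12\log\max\{H_t,t\}+C .$$
\end{prop}

The upper bound takes the place of the extremal length estimates in \cite[\S6]{CT}. The reason for it is the one identified there: a short slit contributes only a double logarithm to the distance. Rates of divergence of branched covers of tori were studied earlier by Cheung \cite{Cheung}.

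\begin{proof}
Rescale $g_tE$ by $1/\sigma_t$. It becomes a flat cylinder of circumference 1 and height $H_t$ with its ends glued together. The circumferences through $P$ and $Q$ cut it into at most two cylinders.

One of these has height at least $H_t/2$, and a component of its preimage is an essential annulus of modulus at least $H_t/4$. On $X$ itself, the length--area inequality bounds the modulus of every essential annulus by $\delta_0^{-2}$. A quasiconformal map distorts moduli by at most its dilatation, and the lower bound follows.

For the upper bound, let $r$ be the distance from $P$ to $Q$ on the rescaled torus. Since $g_t$ contracts distances by a factor of at most $e^t$ and $\sigma_t$ is bounded, $\log(1/r)\leq t+O(1)$. We make two modifications, on disjoint regions.
\begin{itemize}
\item If one of the cylinders has height greater than 3, compress the part of it at distance at least 1 from its boundary linearly to height 1. Do this for each such cylinder. The dilatation is at most $H_t$.
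\item If $r<\frac18$, use a flat coordinate $z$ centered at $P$ on the embedded disc $|z|\leq\frac14$. Apply the radial map which fixes the circle $|z|=\frac14$, sends $|z|\leq r$ onto $|z|\leq\frac18$ by a similarity, and is affine in $\log|z|$ in between. The dilatation is $\log_2\frac1{4r}=O(t)$.
\end{itemize}
We obtain a map of dilatation $O(\max\{H_t,t\})$ onto a torus of circumference 1 and height between $\sqrt3/2$ and 6, with two marked points at distance at least $\frac18$. These marked tori form a compact family. Each has finitely many double covers branched at the marked points, so the covers lie in a fixed compact subset of the moduli space of genus 2. Our map lifts, with the same dilatation, to a map from $g_t(X,\omega)$ onto one of them. The upper bound follows from the triangle inequality.
\end{proof}

\section{Masur's law without ergodicity}\label{sec:example}

Let $\alpha=[0;1,2,3,\dots]$, let $p_k/q_k$ be its convergents, and put $\theta_k=|q_k\alpha-p_k|$. We recall from \cite{Khinchin} that $q_k\alpha-p_k>0$ for even $k$, that $|n\alpha-m|\geq\theta_k$ for integers $m,n$ with $0<|n|<q_{k+1}$, and that $(q_{k+1}+q_k)^{-1}<\theta_k<q_{k+1}^{-1}$. Since $q_{k+1}=(k+1)q_k+q_{k-1}$, for $k\geq1$ we get
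\begin{equation}\label{eqn:cf}
k!\leq q_k\leq(k+1)!\qquad\text{and}\qquad\frac1{k+3}<q_k\theta_k<\frac1{k+1}.
\end{equation}

For an infinite set $S\subset\{2,4,8,\dots\}$, put $b=2\sum_{k\in S}\theta_k$. By \eqref{eqn:cf}, $0<b<1$. Different sets give different numbers, because $\theta_{k+1}<\theta_k/2$ for $k\geq2$. There are uncountably many such sets, so we may fix one for which $b\notin\mathbb Z+\alpha\mathbb Z$.

Let $\Lambda=\{(m-n\alpha,n):m,n\in\mathbb Z\}$, and let $(X,\omega)$ be the double cover of $\mathbb C/\Lambda$ obtained by gluing two copies crosswise along the horizontal slit $[0,b]$. The first return map of its vertical flow to the two horizontal circles just below the slits is
$$R(x,j)=\big(x+\alpha,\ j+\mathbf 1_{[0,b)}(x)\big),\qquad(x,j)\in\mathbb R/\mathbb Z\times\mathbb Z/2\mathbb Z .$$
The next lemma is a case of Veech's construction \cite{Veech}. We include the usual coboundary argument.

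\begin{lem}\label{lem:nonerg}
The vertical flow on $(X,\omega)$ is minimal and is not ergodic for area.
\end{lem}

\begin{proof}
Since $\alpha$ is irrational and $b\notin\mathbb Z+\alpha\mathbb Z$, there is no vertical saddle connection, and a translation flow with no saddle connection is minimal \cite[\S1]{MT}.

For $k\in S$, let $b_k=2\sum_{l\in S,\,l<k}\theta_l$ and $I_k=[b_k,b_k+\theta_k)$, and define $u_k=\sum_{n=1}^{q_k}\mathbf 1_{I_k+n\alpha}$ on $\mathbb R/\mathbb Z$. As $k$ is even, $q_k\alpha\equiv\theta_k$ modulo 1, so
$$u_k(x+\alpha)-u_k(x)=\mathbf 1_{I_k}(x)-\mathbf 1_{I_k+\theta_k}(x)\equiv\mathbf 1_{[b_k,b_k+2\theta_k)}(x)\pmod 2 .$$
By \eqref{eqn:cf}, $\sum_{k\in S}\int u_k=\sum_{k\in S}q_k\theta_k<\infty$. Hence $u=\sum_{k\in S}u_k$ is almost everywhere a finite sum, and $u(x+\alpha)\equiv u(x)+\mathbf 1_{[0,b)}(x)$ modulo 2. The graph of $u$ modulo 2 is therefore an $R$-invariant set of half the total measure.
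\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:negative}]
By Lemma \ref{lem:nonerg} and Proposition \ref{prop:dist}, it is enough to show that $H_t=O(t)$ and that $\limsup_{t\to\infty}\log H_t/\log t\geq1$. A vector of $g_t\Lambda$ has squared length
\begin{equation}\label{eqn:amgm}
e^{2t}(m-n\alpha)^2+e^{-2t}n^2\geq2|n|\,|m-n\alpha| .
\end{equation}
If $t\geq1$ and $H_t>1$, then a shortest vector has $0<|n|\leq e^t$. Choose $k\geq1$ with $q_k\leq|n|<q_{k+1}$. Then $k!\leq e^t$, so $k=O(t)$, while $\sigma_t^2\geq2q_k\theta_k>2/(k+3)$. Thus $H_t=O(t)$.

In the other direction, equality holds in \eqref{eqn:amgm} for $(m,n)=(p_k,q_k)$ at the time $t_k=\frac12\log(q_k/\theta_k)$. By \eqref{eqn:cf} we have $H_{t_k}>k/2$, $t_k\to\infty$ and $t_k=O(k\log k)$. Hence $\liminf_{k\to\infty}\log H_{t_k}/\log t_k\geq1$.
\end{proof}

\end{document}
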